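\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ep}{\epsilon}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\eqd}{\stackrel{d}{=}}

\title{Level sets of the KPZ fixed point in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

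\begin{document}

\begin{abstract}
Start the KPZ fixed point $\fh$ from any initial condition of at most linear growth, and watch the height $t\mapsto\fh_t(x)$ above one location. We prove that almost surely this function has no points of increase or decrease, and that every level it crosses is visited on a set of times of Hausdorff dimension $2/3$. Simultaneously for all locations and all levels, the set of visits during a compact time interval has either boundedly many points or dimension $2/3$. We also show that all temporal graphs of $\fh$, and the spacetime level sets of all non-extreme levels, have dimension $5/3$. The proof uses Dauvergne's transfer principle to pass to the stationary initial condition, where time can be reversed.
\end{abstract}

\maketitle

\section{Introduction}

The KPZ fixed point is the Markov process expected to describe the large-scale fluctuations of every one-dimensional growing interface in the Kardar--Parisi--Zhang class. Matetski, Quastel and Remenik \cite{MQR} constructed it as the scaling limit of tasep. It can also be written as a variational problem in the directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV}. We denote its height at time $t$ and location $x$ by $\fh_t(x)$. In this paper an \textbf{initial condition} is an upper semicontinuous function $h_0:\R\to\R\cup\{-\infty\}$, not identically $-\infty$, such that $h_0(y)\le C(1+|y|)$ for some $C$.

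At a fixed time $t>0$ the local geometry of $\fh_t$ is well understood. Its increments on a compact interval have the same null sets as those of Brownian motion \cite{SV,TS}, so the classical theory of Brownian paths applies. Much less is known in the time direction. The function $t\mapsto\fh_t(x)$ is locally H\"older with every exponent below $1/3$, but no Gaussian or Markov process is available for comparison. Our aim is to describe its level sets.

\subsection{Returns to a level}
For $x,a\in\R$ let
\[
\sZ(x,a)=\{t>0:\fh_t(x)=a\}.
\]
A self-similar process of index $H$ should return to a level on a set of dimension $1-H$. This rule underlies the theory of interface persistence of Krug et al.\ \cite{KKMCBS}, and for KPZ growth it gives $2/3$. The corresponding return statistics have been studied in simulations and in liquid crystal experiments \cite{KK,TA}. This suggests the following problem, which we take from the physics literature rather than from a formal conjecture.

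\begin{problem}\label{Pr:main}
Does $\sZ(x,a)$ have Hausdorff dimension $2/3$ when the height crosses level $a$? If so, does this hold for all levels at once?
\end{problem}

H\"older continuity gives the upper bound $2/3$ for almost every level. We know of no earlier lower bound, for any level or initial condition.

The second question has an additional difficulty. Call $t$ a \textbf{point of increase} of a function $f$ if, for some $\delta>0$,
\begin{equation}\label{E:increase}
f(s)\le f(t)\le f(s')\qquad\text{whenever }t-\delta\le s\le t\le s'\le t+\delta,
\end{equation}
and a \textbf{point of decrease} if it is a point of increase of $-f$. A level that is crossed at a single instant produces such a point. For Brownian motion these points were ruled out by Dvoretzky, Erd\H os and Kakutani \cite{DEK}, and all level sets were described simultaneously by Perkins \cite{Perkins}.

We answer both questions in the affirmative. Write $\dim$ for Hausdorff dimension, and let $\sE$ be the set of $x\in\R$ for which $t\mapsto\fh_t(x)$ has a point of increase or decrease in $(0,\infty)$.

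\begin{theorem}\label{T:main}
There is an absolute constant $N$ with the following property. Let $\fh$ be the KPZ fixed point started from any initial condition. Then $\P(x\in\sE)=0$ for every $x\in\R$, and almost surely the following hold for all compact intervals $I\subset(0,\infty)$.
\begin{enumerate}[label=\arabic*.]
\item For all $x,a\in\R$, the set $\sZ(x,a)\cap I$ either has at most $N$ points or has dimension $2/3$.
\item $\dim\sE\le1/2$.
\item For all $x\notin\sE$ and all $a$ with $\min_{t\in I}\fh_t(x)<a<\max_{t\in I}\fh_t(x)$, we have $\dim(\sZ(x,a)\cap I)=2/3$.
\end{enumerate}
\end{theorem}

The same estimates determine several other dimensions. Part 2 below is the analogue of Kaufman's uniform formula for Brownian preimages \cite{Kaufman}.

\begin{theorem}\label{T:dims}
For any initial condition, almost surely the following hold for all compact intervals $I\subset(0,\infty)$ of positive length.
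\begin{enumerate}[label=\arabic*.]
\item For all $x\in\R$, the graph $\{(t,\fh_t(x)):t\in I\}$ has dimension $5/3$.
\item For all $x\notin\sE$ and all nonempty Borel sets $F\subset(\min_{t\in I}\fh_t(x),\max_{t\in I}\fh_t(x))$,
\[
\dim\{t\in I:\fh_t(x)\in F\}=\frac{2+\dim F}{3}.
\]
\item For all compact intervals $I'\subset\R$ of positive length and all $a$ strictly between the minimum and the maximum of $\fh$ on $I'\times I$, the set $\{(x,t)\in I'\times I:\fh_t(x)=a\}$ has dimension $5/3$.
\end{enumerate}
\end{theorem}

We do not know whether $\sE$ is empty, and our value of $N$ is surely far from optimal. We also do not address local times or exact Hausdorff gauges.

\subsection{Proof sketch}
We start from the transfer principle that Dauvergne \cite{Dau} introduced to study times at which $\fh_t$ has several maximizers. Because the profile at a positive time is locally Brownian, a local almost sure statement about the evolution may be proved for a convenient initial condition and then moved to all others. In \cite{Dau} the convenient choice is a negative Bessel process, which is stationary when viewed from the maximum. Our theorems concern all levels at once, so they are unaffected by adding a random constant to the height. This lets us apply the principle with Brownian motion as the initial condition. We also borrow the idea of thinning from \cite{Dau}: density estimates that are not uniform in the profile are used only on events where they are effective.

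The advantage of the Brownian initial condition is that time can be reversed. Given the current profile $B$, the future increments of the height are those of a KPZ fixed point started from $B$. The past increments are those of an independent one started from $-B$. The proof then has four steps.
\begin{enumerate}[label=(\roman*)]
\item An upper bound on the density of the height, thinned according to where the variational problem is solved, shows that no level set has dimension above $2/3$.
\item The height stays above its current value for $n$ steps with probability at most $n^{-2/3+o(1)}$. A high profile helps this event but hinders the matching event in the past. By Harris' inequality, an approximate point of increase has probability at most $n^{-4/3+o(1)}$. This is much smaller than $1/n$, so there are no points of increase.
\item Near any time there is a scale on which the profile is tame. On that scale the height has a density bounded below. Hence a level with polynomially many near visits at one resolution has proportionally many at all finer resolutions, and its level set has dimension $2/3$.
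\item Whatever the profile is, the height is polynomially unlikely to stay \emph{below} its current value for a long time. So a level with few near visits has a bounded number of excursions below it. Time reversal bounds the number of excursions above it.
\end{enumerate}
In (i), (iii) and (iv), the failure probabilities are small enough for a union bound over all locations and levels.

\subsection{Some related work}
The closest results on the fractal geometry of $\fh$ in time are those of Corwin, Hammond, Hegde and Matetski \cite{CHHM} and Dauvergne \cite{Dau}. They show that the times with two maximizers form a set of dimension $2/3$. That set is essentially the zero set of the difference between two peaks, so it involves one prescribed level, and the arguments there use first and second moments. Ganguly and Zhang \cite{GZ} proved that the zero set of a geodesic has dimension $1/3$, again at one level. Das, Ghosal and Lin \cite{DGL} proved laws of the iterated logarithm for $t\mapsto\fh_t(0)$. Das \cite{Das} studied temporal increments of the KPZ equation, which are locally Gaussian. For Gaussian processes, uniform dimension results follow from local nondeterminism and apply at levels where the local time is positive \cite{MP}.

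Several of our tools are known. Harris' inequality was brought to the study of points of increase by Peres \cite{Peres}, for random walks, where past and future are independent. The bound on persistence by counting records goes back to Molchan \cite{Molchan}; see also \cite{AGP}. The time reversal is inherited from tasep and is closely related to the duality of Bhatia \cite{Bhatia}. Our density estimates are a Brownian resampling argument in the tradition of \cite{CH,CHHM}.

\subsection{Brief outline of the paper}
Section \ref{S:prelim} collects the results we cite and states the density estimates. Section \ref{S:transfer} treats the Brownian initial condition and the transfer principle. Step (i) is in Section \ref{S:upper}, step (ii) is in Section \ref{S:increase}, and steps (iii) and (iv) are in Section \ref{S:lower}, which ends with the proofs of the main theorems. The density estimates are proved in Section \ref{S:density}, and two facts about Brownian motion are proved in Appendix \ref{A:bm}.

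\section{Preliminaries}\label{S:prelim}

By Brownian motion we mean a two-sided Brownian motion $B$ with $B(0)=0$ and $\E B(y)^2=2|y|$. The length of an interval $J$ is $|J|$. The positive constants $c,C$ may change from line to line and may depend on parameters that have been fixed.

\subsection{The KPZ fixed point and the directed landscape}
The directed landscape \cite{DOV} is a random continuous function $\sL(x,s;y,t)$, defined for $s<t$, which satisfies
\[
\sL(x,s;y,t)=\max_{z}\,\sL(x,s;z,r)+\sL(z,r;y,t),\qquad s<r<t.
\]
Its increments over disjoint time intervals are independent. Its law is invariant under translations of space and time, and under the scaling $\sL\mapsto\ell^{-1/3}\sL(\ell^{2/3}x,\ell s;\ell^{2/3}y,\ell t)$. The KPZ fixed point started from $h_0$ is given by
\begin{equation}\label{E:var}
\fh_t(x;h_0)=\max_{y\in\R}\,h_0(y)+\sL(y,0;x,t),
\end{equation}
see \cite{NQR,DV}. The following is a weak form of \cite[Corollary 10.7]{DOV}.

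\begin{prop}\label{P:shape}
For every $T>0$ there is a random variable $\Lambda_T$, with finite moments of all orders, such that for all $x,y\in\R$ and $0\le s<t\le T$,
\[
\Big|\sL(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le\Lambda_T(t-s)^{1/4}(1+|x|+|y|)^{1/2}.
\]
\end{prop}

In particular, $\fh$ is continuous for $t>0$, and also at $t=0$ if $h_0$ is continuous. Moreover each $\fh_t$ is again an initial condition.

Let $\fA(y)=\sL(y,0;0,1)$. This is the parabolic Airy process. We use three of its properties.

\begin{prop}[\cite{Joh,CH}]\label{P:airy}
\leavevmode
\begin{enumerate}[label=\arabic*.]
\item The process $\fA(y)+y^2$ is stationary. The variable $\fA(0)$ has the GUE Tracy--Widom law, so it has all exponential moments and is unbounded above. The variable $\max\fA$ is a positive multiple of a GOE Tracy--Widom variable, so it is unbounded below.
\item For continuous $f$ and $g$, the events $\{\fA\le f\}$ and $\{\fA\le g\}$ are nonnegatively correlated.
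\item One can couple $\fA$ with a continuous function $\fA_2<\fA$ so that the following holds for all $p<q$. Given $\fA_2$ and the values of $\fA$ outside $(p,q)$, the restriction $\fA|_{[p,q]}$ is a Brownian bridge of variance $2$ between its endpoint values, conditioned to stay above $\fA_2$.
\end{enumerate}
\end{prop}

Part 2 follows from Harris' inequality. Indeed, $\fA$ is a limit in law of rescaled last passage values \cite{Joh}, which are increasing functions of independent weights, and positive association is preserved under limits in law.

\begin{theorem}[{\cite[Theorem 1.2]{SV}}]\label{T:SV}
For any initial condition and any $t,n>0$, the law of $\fh_t-\fh_t(0)$ on $[-n,n]$ is absolutely continuous with respect to that of Brownian motion on $[-n,n]$.
\end{theorem}

\subsection{Density estimates}
A continuous function $h$ with $h(0)=0$ is \textbf{$K$-tame at scale $\ell$} if
\[
|h(\ell^{2/3}y)|\le K\ell^{1/3}(1+|y|)\qquad\text{for all }y\in\R.
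\]
The next proposition plays the role that a Fredholm determinant estimate plays in \cite{Dau}. We postpone its proof to Section \ref{S:density}.

\begin{prop}\label{P:density}
\leavevmode
\begin{enumerate}[label=\arabic*.]
\item There is an absolute constant $C$ such that for all continuous $h$, all $j\in\Z$ and all intervals $J$,
\[
\P\Big(\max_{[j,j+1]}(h+\fA)\in J\Big)\le C|J|.
\]
\item For every $K$ there is $c_K>0$ with the following property. If $h$ is $K$-tame at scale $\ell$, $t\in[\ell/2,\ell]$, and $J\subset[-2\ell^{1/3},2\ell^{1/3}]$ is an interval, then
\[
\P(\fh_t(0;h)\in J)\ge c_K|J|\ell^{-1/3}.
\]
\end{enumerate}
\end{prop}

\subsection{Dimension facts}
The following can be found in \cite{BP}. If a set carries a probability measure $\nu$ with $\nu(U)\le C|U|^u$ for all intervals $U$, then its dimension is at least $u$. Conversely, a Borel set of dimension greater than $u$ carries such a measure (Frostman's lemma). The graph of an $\alpha$-H\"older function has dimension at most $2-\alpha$. Finally, suppose that a planar set meets a positive-measure family of parallel lines in sets of dimension at least $u>0$. Then its dimension is at least $1+u$ (Marstrand's slicing theorem).

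\section{The Brownian initial condition and a transfer principle}\label{S:transfer}

From now until Section \ref{S:proofs}, $\fh$ is started from a Brownian motion $B$ independent of $\sL$, unless another initial condition is displayed. Set
\[
X_t=\fh_t(0),\qquad B_{x,t}(y)=\fh_t(x+y)-\fh_t(x),\qquad D_T=[-T,T]\times[0,T],
\]
and let $\sF_t$ be generated by $B$ and the landscape on $[0,t]$. Given $\sF_t$, the field $(y,s)\mapsto\fh_{t+s}(x+y)-\fh_t(x)$ is a KPZ fixed point started from $B_{x,t}$. The same holds at stopping times taking countably many values. The field $\ell^{-1/3}\fh_{\ell t}(\ell^{2/3}x)$ has the same law as $\fh$.

\begin{prop}\label{P:reverse}
For all $x\in\R$ and $t\ge0$, $B_{x,t}$ is a Brownian motion. For all $T>0$,
\begin{equation}\label{E:reverse}
\big(\fh_T(0)-\fh_{T-t}(x)\big)_{x\in\R,\,t\in[0,T]}\eqd\big(\fh_t(x)\big)_{x\in\R,\,t\in[0,T]}.
\end{equation}
\end{prop}

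\begin{proof}
The invariance of Brownian motion is proved in \cite{MQR}. For \eqref{E:reverse}, let $H_t(k)$ be the height function of tasep started from a two-sided simple symmetric random walk with $H_0(0)=0$. Each local maximum of $H$ becomes a local minimum at rate one. The underlying particle system is stationary, and its time reversal is tasep with jumps in the opposite direction. In the reversed system, local minima become local maxima at rate one. A change of sign restores the original rule and preserves the law of the random walk. Hence $H_T(0)-H_{T-t}(k)$ and $H_t(k)$ have the same law as processes on $\Z\times[0,T]$. This identity survives adding a multiple of $t$ to $H$ and rescaling. The rescaled heights converge to $\fh$ in finite-dimensional distributions in space and time \cite{MQR,DV}, which gives \eqref{E:reverse}.
\end{proof}

\begin{lemma}\label{L:holder}
Let $Y$ be the largest absolute value of a maximizer of $B+\fA$. Then $Y$ and $\sup_{t\le1}|X_t|$ have finite moments of all orders. For all $\eta,T>0$, almost surely the following holds for all small $\delta$:
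\begin{equation}\label{E:holder}
|\fh_t(x)-\fh_s(y)|\le\delta^{1/3-\eta}\quad\text{if }(x,t),(y,s)\in D_T,\ |t-s|\le\delta,\ |x-y|\le\delta^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
The variable $\|B\|=\sup_y|B(y)|/(1+|y|)$ has all moments. Comparing a maximizer with $y=0$ and using Proposition \ref{P:shape} gives $Y^2\le(\|B\|+2\Lambda_1)(1+Y)$. Thus $Y$ has all moments, and so does $X_1=\max(B+\fA)$. By stationarity and scaling,
\[
\E|\fh_t(x)-\fh_s(y)|^p\le C_p\big(|t-s|^{1/3}+|x-y|^{1/2}\big)^p\qquad\text{for all }p\ge1.
\]
The remaining claims follow from Kolmogorov's continuity criterion.
\end{proof}

For fixed $K$, a Brownian motion fails to be $K$-tame at a given scale with positive probability. It is very unlikely to fail at many scales, as we show in Appendix \ref{A:bm}.

\begin{lemma}\label{L:tame}
For every $A>0$ there is $K$ such that for all $r>0$ and $k\in\N$,
\[
\P(B\text{ is $K$-tame at none of the scales }8r,8^2r,\dots,8^kr)\le8^{-Ak}.
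\]
\end{lemma}

We now give our version of the transfer principle. The proof follows the absolute continuity argument in \cite[Section 3]{Dau}, with Brownian motion in place of the Bessel process.

\begin{prop}\label{P:transfer}
Let $\fh'$ be the KPZ fixed point started from any initial condition, and let $s,T>0$. The law of $(\fh'_{s+t}(x)-\fh'_s(0))_{(x,t)\in D_T}$ is absolutely continuous with respect to the law of $\fh|_{D_T}$.
\end{prop}

\begin{proof}
Let $g=\fh'_s-\fh'_s(0)$, and let $W$ be an independent Brownian motion. For $n\in\N$ set $g_n=g$ on $[-n,n]$, and
\[
g_n(y)=g(\pm n)+W(y)-W(\pm n)\qquad\text{for }\pm y>n.
\]
By Theorem \ref{T:SV}, the law of $g_n$ on the whole line is absolutely continuous with respect to that of $B$. There is a random constant $C$, not depending on $n$, such that $g$ and all the $g_n$ are bounded above by $C(1+|y|)$.

Evolve $g$ and $g_n$ using the landscape after time $s$, which is independent of them. By Proposition \ref{P:shape}, the contribution of $|y|>n$ to either variational problem \eqref{E:var} tends to $-\infty$ as $n\to\infty$, uniformly over $(x,t)\in D_T$ with $t>0$. The contribution of $y=x$ is bounded below. So the two evolutions agree on $D_T$ for all large $n$. A null set for $\fh|_{D_T}$ is almost surely avoided by the evolution of every $g_n$, and hence by the evolution of $g$.
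\end{proof}

\section{The upper bound}\label{S:upper}

For $T,n\in\N$, divide $D_T$ into closed squares of side $1/n$. A \textbf{column} consists of the $Tn$ squares with a given spatial projection.

\begin{prop}\label{P:upper}
Fix $T\in\N$ and $\eta\in(0,1/3)$. Almost surely, the following holds for all large $n$. For every interval $U$ with $|U|\le n^{-1/3}$, each column has at most $n^{2/3+3\eta}$ squares in which $\fh$ takes a value in $U$.
\end{prop}

\begin{proof}
For $x\in\R$ and $s<t$, let $R(x,s,t)\in\sF_t$ be the event that the maximum in
\[
\fh_t(x)=\max_y\,\fh_s(x+y)+\sL(x+y,s;x,t)
\]
is attained at some $y$ with $|y|\le n^\eta(t-s)^{2/3}$. Let $R_n$ be the intersection of these events over all $x,s,t\in n^{-1}\Z$ with $|x|\le T$ and $0\le s<t\le T$. By stationarity and scaling, $\P(R_n^c)\le Cn^3\P(Y>n^\eta)$. This is summable by Lemma \ref{L:holder}.

Given $\sF_s$, the variable $(t-s)^{-1/3}\fh_t(x)$ has the law of $\max(h+\fA)$ for an $\sF_s$-measurable continuous function $h$. On $R(x,s,t)$ this maximum equals the maximum over one of at most $2n^\eta+2$ unit intervals. Proposition \ref{P:density}.1 therefore gives, for every interval $J$,
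\begin{equation}\label{E:thinned}
\P\big(\{\fh_t(x)\in J\}\cap R(x,s,t)\mid\sF_s\big)\le Cn^\eta|J|(t-s)^{-1/3}.
\end{equation}
For $x,b\in n^{-1}\Z$ with $|x|\le T$ and $|b|\le n$, let
\[
V(x,b)=\#\{1\le i\le Tn:|\fh_{i/n}(x)-b|\le n^{\eta-1/3}\}.
\]
Fix $k\ge5/\eta$. Write $\binom{V(x,b)}k$ as a sum over $0=i_0<i_1<\dots<i_k\le Tn$, and apply \eqref{E:thinned} to consecutive pairs of times, starting from the last pair. This gives
\[
\E\Big[\binom{V(x,b)}{k}\indic_{R_n}\Big]\le\Big(\sum_{l=1}^{Tn}Cn^{2\eta}l^{-1/3}\Big)^k\le Cn^{(2/3+2\eta)k}.
\]
Hence $\P(\{V(x,b)>n^{2/3+3\eta}\}\cap R_n)\le Cn^{-5}$. There are $O(n^3)$ pairs $(x,b)$. By the Borel--Cantelli lemma, almost surely all the $V(x,b)$ are at most $n^{2/3+3\eta}$ once $n$ is large.

Now let $U$ meet $\fh(D_T)$, and choose $b\in n^{-1}\Z$ within $1/n$ of $U$. For large $n$ we have $|b|\le n$. Suppose $\fh$ takes a value in $U$ in a square whose upper right corner is $(x,i/n)$. By \eqref{E:holder} with $\eta/2$ in place of $\eta$,
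\[
|\fh_{i/n}(x)-b|\le n^{\eta/2-1/3}+n^{-1/3}+n^{-1}\le n^{\eta-1/3}.
\]
So the square is counted by $V(x,b)$.
\end{proof}

\begin{corollary}\label{C:upper}
Almost surely, for all $x,a\in\R$ and all $F\subset\R$,
\[
\dim\{t:\fh_t(x)\in F\}\le\frac{2+\dim F}3,\qquad\dim\{(y,t):\fh_t(y)=a\}\le\frac53.
\]
In particular, $\dim\sZ(x,a)\le2/3$, and $\sZ(x,a)$ contains no interval.
\end{corollary}

\begin{proof}
It is enough to work in $D_T$. There are $2Tn$ columns, which gives the second bound. For the first, take $u\in(\dim F,2)$ and cover $F$ by short intervals $U_i$ with $\sum|U_i|^u\le1$. Put $n_i=\lfloor|U_i|^{-3}\rfloor$. The preimage of $U_i$ is covered by at most $n_i^{2/3+3\eta}$ intervals of length $1/n_i$. With $d=(2+u)/3+3\eta$, the sum of the $d$th powers of all these lengths is at most $\sum n_i^{-u/3}\le2$. Now let $\eta\downarrow0$ and $u\downarrow\dim F$.
\end{proof}

\section{Points of increase}\label{S:increase}

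\begin{theorem}\label{T:increase}
Almost surely $\dim\sE\le1/2$. For every $x\in\R$ we have $\P(x\in\sE)=0$.
\end{theorem}

Fix a sign $\sigma\in\{-1,1\}$ and $\eta\in(0,1/24)$. For a continuous function $h$ with $h(0)=0$ and at most linear growth, define
\[
u_n(h)=\P\big(\sigma\fh_k(0;h)\ge-n^\eta\text{ for }k=1,\dots,n\big).
\]
By \eqref{E:var}, $u_n$ is monotone in $h$ for the pointwise order. It is increasing if $\sigma=1$ and decreasing if $\sigma=-1$. We need a one-sided and a two-sided estimate.

\begin{lemma}\label{L:one-sided}
We have $\E u_n(B)\le Cn^{4\eta-2/3}$.
\end{lemma}

\begin{proof}
Write $p=\E u_n(B)$. For integers $i\ge0$ let $M_i=\max_{k=0,\dots,i}\sigma X_k$, and let $E_i=\{\sigma X_i\ge M_i-n^\eta\}$. For $1\le i\le n$, \eqref{E:reverse} with $T=i$ gives
\[
\P(E_i)=\P(\sigma X_k\ge-n^\eta\text{ for }k=1,\dots,i)\ge p.
\]
Let $r=\lceil n^{3\eta}\rceil$, $m=\lfloor\eta\log_8n\rfloor$ and $L=8^mr\le2n^{4\eta}$. Take $K$ from Lemma \ref{L:tame} with $A=2/\eta$. For large $n$, with probability at least $1-1/n$ the profile $B_{0,i}$ is $K$-tame at some scale in $\{8r,\dots,8^mr\}$. Let $\ell$ be the smallest such scale. It is an $\sF_i$-measurable integer with $\ell\le L$ and $\ell^{1/3}\ge2n^\eta$.

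By Proposition \ref{P:density}.2, given $\sF_i$ we have $\sigma(X_{i+\ell}-X_i)\ge\ell^{1/3}$ with probability at least $c_K$. If this happens on $E_i$, then $M_{i+L}-M_i\ge n^\eta\ge1$. Therefore
\[
c_Kn(p-1/n)\le\sum_{i=1}^n\E(M_{i+L}-M_i)\le L\,\E M_{n+L}\le Cn^{4\eta+1/3}.
\]
The last step uses scaling and Lemma \ref{L:holder}.
\end{proof}

Given $\rho>0$, call a point $(x,t)$ with $t\ge n\rho$ \textbf{$(n,\rho)$-monotone} if for all $k=1,\dots,n$,
\[
\sigma\big(\fh_{t+k\rho}(x)-\fh_t(x)\big)\ge-n^\eta\rho^{1/3}\qquad\text{and}\qquad\sigma\big(\fh_t(x)-\fh_{t-k\rho}(x)\big)\ge-n^\eta\rho^{1/3}.
\]

\begin{lemma}\label{L:two-sided}
Any fixed point is $(n,\rho)$-monotone with probability at most $Cn^{8\eta-4/3}$.
\end{lemma}

\begin{proof}
By translation and scaling we may assume that $x=0$ and $\rho=1$. The second family of inequalities is $\sF_t$-measurable. Given $\sF_t$, the first family holds with probability $u_n(B_{0,t})$. By \eqref{E:reverse} with $T=t$,
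\[
\big(B_{0,t},\,(X_t-X_{t-s})_{s\le t}\big)\eqd\big(-B,\,(X_s)_{s\le t}\big).
\]
Hence the probability in question equals
\[
\E\big[u_n(-B)\,\indic\{\sigma X_k\ge-n^\eta\text{ for }k=1,\dots,n\}\big]=\E[u_n(-B)u_n(B)].
\]
One of the last two factors is increasing in $B$ and the other is decreasing. By Harris' inequality (Lemma \ref{L:harris}) and the symmetry of $B$, the expectation is at most $(\E u_n(B))^2$. Now apply Lemma \ref{L:one-sided}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:increase}]
Fix $T\in\N$ and $\delta\in(0,1)$. Let $\sE'$ be the set of $x\in[-T,T]$ such that $s\mapsto\sigma\fh_s(x)$ satisfies \eqref{E:increase}, with this $\delta$, at some $t\in[\delta,T]$. The set $\sE$ is a countable union of sets of this form.

Put $\rho=\delta/(2n)$. Given $x\in\sE'$ and a corresponding time $t$, choose $t'\in\rho\Z$ with $t'\le t<t'+\rho$, and let $x'$ be a point of $\rho^{2/3}\Z$ nearest to $x$. Then $t'\ge n\rho$. For $1\le k\le n$ we have $t'+k\rho\in[t,t+\delta]$. With $e=\rho^{1/3-\eta/2}$, \eqref{E:holder} on $D_{T+1}$ gives for large $n$
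\[
\sigma\fh_{t'+k\rho}(x')\ge\sigma\fh_{t'+k\rho}(x)-e\ge\sigma\fh_t(x)-e\ge\sigma\fh_{t'}(x')-2e.
\]
In the same way, $\sigma\fh_{t'-k\rho}(x')\le\sigma\fh_{t'}(x')+2e$. Since $2e\le n^\eta\rho^{1/3}$ for large $n$, the point $(x',t')$ is $(n,\rho)$-monotone.

Let $S_n$ be the number of $(n,\rho)$-monotone points of $\rho^{2/3}\Z\times\rho\Z$ in $D_{T+1}$. We have shown that for all large $n$ the set $\sE'$ is covered by $S_n$ intervals of length $\rho^{2/3}$. The grid has $O(n^{5/3})$ points in $D_{T+1}$, so $\E S_n\le Cn^{1/3+8\eta}$ by Lemma \ref{L:two-sided}. By Fatou's lemma, $\liminf n^{-1/3-8\eta}S_n<\infty$ almost surely. Thus $\dim\sE'\le1/2+12\eta$, and we let $\eta\downarrow0$.

If $0\in\sE'$, then for all large $n$ one of the $O(n)$ grid points with $x'=0$ is $(n,\rho)$-monotone. For a given $n$ this has probability $O(n^{8\eta-1/3})$, which tends to $0$. Hence $\P(0\in\sE)=0$. Other locations follow by translation invariance.
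\end{proof}

\section{The lower bound}\label{S:lower}

\begin{theorem}\label{T:lower}
There is an absolute constant $m$ such that almost surely the following holds for all $x,a\in\R$ and all compact intervals $I\subset(0,\infty)$. If $\sZ(x,a)\cap I$ has at least $2m$ points, then its dimension is at least $2/3$.
\end{theorem}

We begin with an estimate that does not involve the initial condition.

\begin{lemma}\label{L:rise}
There are absolute constants $\gamma\in(0,1)$ and $C$ such that for all $n\ge2$,
\[
\P\big(\sL(0,0;0,t)\le1\text{ for all }t\in[2,n]\big)\le Cn^{-\gamma}.
\]
\end{lemma}

\begin{proof}
Let $k=\lfloor\log_8n\rfloor$, $t_0=0$ and $t_i=8^i$ for $i\ge1$. Write $\sL(0,t_{i-1};0,t_i)=d_i\chi_i$, where $d_i=(t_i-t_{i-1})^{1/3}\in[2^{i-1},2^i]$ and the $\chi_i$ are independent copies of $\fA(0)$. By metric composition,
\[
\sL(0,0;0,t_i)\ge d_i\chi_i-2^iQ_i,\qquad\text{where }Q_i=\sum_{l<i}2^{l-i}|\chi_l|.
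\]
Set $M=1+\log\E e^{|\chi_1|}$. Outside an event of probability at most $e^{-k}$ we have $\sum_{i\le k}Q_i\le\sum_{l\le k}|\chi_l|\le Mk$. In that case $Q_i\le2M$ for at least $k/2$ indices $i\le k$. If such an index has $\chi_i>4M+2$, then $\sL(0,0;0,t_i)>1$. Since $Q_i$ is determined by $\chi_1,\dots,\chi_{i-1}$, the probability in the lemma is at most $e^{-k}+\P(\chi_1\le4M+2)^{k/2}$. This decays exponentially in $k$ because $\chi_1$ is unbounded above.
\end{proof}

\subsection{Blocks}
Fix $T\in\N$ and $0<\ep<\gamma/20$. For $j\in\N$ put
\[
r_j=\exp(-(1+\ep)^j),\qquad w_j=r_j^{1-\ep^2},\qquad G_j=\lceil r_j^{-\ep}\rceil.
\]
For $|x|\le T$ and $a\in\R$, a closed interval $I\subset[0,T]$ is a \textbf{$j$-block for $(x,a)$} if it contains times $t_1<\dots<t_{G_j+1}$ with
\begin{equation}\label{E:block}
t_{i+1}-t_i\ge2w_j\quad(i\le G_j),\qquad|\fh_{t_i}(x)-a|\le r_j^{1/3}\quad(i\le G_j+1).
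\end{equation}
We will show that blocks split into many finer blocks, and that an interval with many visits to $a$ is a block.

When $j$ is fixed we write $r,w,G$ for $r_j,w_j,G_j$, and $r',w',G'$ for the same quantities at $j+1$. Thus $r'=r^{1+\ep}$. The \textbf{grid} is $r^2\Z$, and $\bar z$ denotes the smallest grid point that is at least $z$. A \textbf{grid triple} is a triple $(\bar x,\bar a,\bar s)$ of grid points with $|\bar x|\le T+1$, $|\bar a|\le1/r$ and $0\le\bar s\le T+1$. There are $O(r^{-7})$ of them. By Lemma \ref{L:holder}, almost surely for all large $j$,
\begin{equation}\label{E:round}
\sup_{D_{T+1}}|\fh|\le r^{-1}-2,\qquad|\fh_t(x)-\fh_s(y)|\le r^{1/2}\ \text{ on $D_{T+1}$ if }|t-s|,|x-y|\le r^2.
\end{equation}

\begin{prop}\label{P:split}
Almost surely, the following holds for all large $j$, all $|x|\le T$ and all $a\in\R$. Every $j$-block for $(x,a)$ contains at least $(r_j/r_{j+1})^{2/3-4\ep}$ disjoint $(j+1)$-blocks for $(x,a)$.
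\end{prop}

\begin{proof}
Take $K$ from Lemma \ref{L:tame} with $A=6/\ep^2$. Call a point $(x,t)$ \emph{regular} if $B_{x,t}$ is $K$-tame at some scale $\ell\in\{8r,8^2r,\dots\}$ with $\ell\le w$. Since $w/r=r^{-\ep^2}$, a given point fails to be regular with probability $O(r^6)$. There are $O(r^{-4})$ points of $D_{T+1}$ with both coordinates in the grid. So almost surely all of them are regular once $j$ is large.

Fix a grid triple. Call a grid time $t$ a \emph{visit} if $(\bar x,t)$ is regular and $|\fh_t(\bar x)-\bar a|\le2r^{1/3}$. Let $\tau_1$ be the first visit at or after $\bar s$, and let $\tau_{i+1}$ be the first visit at or after $\tau_i+w$. These are stopping times. On $\{\tau_i<\infty\}$ define
\[
O_i=\operatorname{Leb}\{t\in[\tau_i,\tau_i+w]:|\fh_t(\bar x)-\bar a|\le\tfrac12(r')^{1/3}\}.
\]
Then $0\le O_i\le w$, and $O_i$ is $\sF_{\tau_i+w}$-measurable.

Let $\ell\in[8r,w]$ be the first scale witnessing regularity at $\tau_i$. Then $|\fh_{\tau_i}(\bar x)-\bar a|\le\ell^{1/3}$. So the target interval in the definition of $O_i$ lies within $2\ell^{1/3}$ of $\fh_{\tau_i}(\bar x)$. Integrating Proposition \ref{P:density}.2 over $t\in[\ell/2,\ell]$ gives
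\[
\E[O_i\mid\sF_{\tau_i}]\ge\frac\ell2\,c_K\Big(\frac{r'}\ell\Big)^{1/3}\ge\mu,\qquad\text{where }\mu=c_Kr^{2/3}(r')^{1/3}.
\]
Since $e^{-z}\le1-z/2$ on $[0,1]$, it follows that $\E[e^{-O_i/w}\mid\sF_{\tau_i}]\le e^{-\mu/(2w)}$. Successive conditioning and Markov's inequality now yield
\[
\P\Big(\tau_G<\infty,\ \sum_{i=1}^GO_i\le\frac{G\mu}4\Big)\le\exp\Big(-\frac{G\mu}{4w}\Big)\le\exp(-r^{-\ep/2})
\]
for large $j$, because $G\mu/w\ge c_Kr^{-2\ep/3+\ep^2}$. Almost surely, for large $j$ this event occurs for no grid triple.

Take such a $j$, large enough that \eqref{E:round} holds and all grid points of $D_{T+1}$ are regular. Let $I$ be a $j$-block for $(x,a)$, with times $t_i$ as in \eqref{E:block}, and consider the grid triple $(\bar x,\bar a,\bar t_1)$. By \eqref{E:round} every $\bar t_i$ is a visit, and $\bar t_{i+1}-\bar t_i\ge w$. By induction $\tau_i\le\bar t_i$ for all $i\le G$. Hence the windows $[\tau_i,\tau_i+w]$ with $i\le G$ lie in $[t_1,t_{G+1}]\subset I$, and they have disjoint interiors. Also $\frac12(r')^{1/3}+r^{1/2}+r^2\le(r')^{1/3}$ for large $j$. Using \eqref{E:round} again, we find that
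\[
\operatorname{Leb}\{t\in I:|\fh_t(x)-a|\le(r')^{1/3}\}\ge G\mu/4.
\]
Choosing greedily from the left, we get at least $G\mu/(8w')$ points in this closed set with gaps of at least $2w'$. Split them into consecutive runs of $G'+1$ points. The convex hulls of the complete runs are disjoint $(j+1)$-blocks. Their number is at least the integer part of
\[
\frac{G}{G'+1}\cdot\frac{\mu}{8w'}\ge c\,r^{\ep^2}\cdot\Big(\frac r{r'}\Big)^{2/3}(r')^{\ep^2}\ge c\Big(\frac r{r'}\Big)^{2/3-3\ep}.
\]
For large $j$ this integer part exceeds $(r/r')^{2/3-4\ep}$.
\end{proof}

\begin{corollary}\label{C:block-dim}
Almost surely there is $j_0$ with the following property. If $I$ is a $j$-block for $(x,a)$ for some $j\ge j_0$, then $\dim(\sZ(x,a)\cap I)\ge2/3-5\ep$.
\end{corollary}

\begin{proof}
Let $j_0$ be the threshold in Proposition \ref{P:split}, and put $b_k=\lceil(r_k/r_{k+1})^{2/3-4\ep}\rceil$. Starting from $I$, choose $b_k$ disjoint $(k+1)$-blocks inside each chosen $k$-block, for every $k\ge j$. In each chosen $k$-block pick one time with $|\fh_t(x)-a|\le r_k^{1/3}$, and give it mass
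\[
m_k=\prod_{i=j}^{k-1}b_i^{-1}\le(r_k/r_j)^{2/3-4\ep}.
\]
This defines probability measures $\nu_k$ on $I$. By continuity of $\fh$, any subsequential weak limit $\nu$ is supported on $\{t\in I:\fh_t(x)=a\}$.

The chosen $k$-blocks are disjoint and longer than $r_k$. So an open interval $U$ with $r_{k+1}<|U|\le r_k$ meets at most two of them. It follows that $\nu_l(U)\le2m_k$ for all $l\ge k$, and so
\[
\nu(U)\le2m_k\le C|U|^{(2/3-4\ep)/(1+\ep)}\le C|U|^{2/3-5\ep}.
\]
This proves the claim.
\end{proof}

\subsection{From excursions to blocks}
An \textbf{excursion below} $a$ at location $x$ is an interval $[z,z']$ with $z<z'$, such that $\fh_z(x)=\fh_{z'}(x)=a$ and $\fh_t(x)<a$ for $z<t<z'$. Excursions above $a$ are defined in the same way. Set $m=\lceil64/\gamma\rceil$. This number does not depend on $\ep$ or $T$.

\begin{prop}\label{P:seed}
Almost surely, the following holds for all $|x|\le T$, all $a\in\R$ and all closed intervals $I\subset[0,T]$. If $I$ contains $m$ excursions below $a$, or $m$ excursions above $a$, at location $x$, then $I$ is a $j$-block for $(x,a)$ for all large $j$.
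\end{prop}

\begin{proof}
The reversal in \eqref{E:reverse} turns excursions above $a$ into excursions below $\fh_T(0)-a$. It turns blocks for the first level into blocks for the second. So it suffices to treat excursions below.

Fix a grid triple. Let $\tau_1$ be the first grid time $t\ge\bar s$ with $|\fh_t(\bar x)-\bar a|\le\frac12r^{1/3}$, and let $\tau_{i+1}$ be the first such grid time at or after $\tau_i+2w$. Call the index $i$ \emph{stuck} if $\tau_i<\infty$ and
\[
\fh_{\tau_i+t}(\bar x)-\fh_{\tau_i}(\bar x)\le w^{1/3}\qquad\text{for all }t\in[2w,w^{1/2}].
\]
The left side is at least $\sL(\bar x,\tau_i;\bar x,\tau_i+t)$. By Lemma \ref{L:rise} and scaling,
\[
\P(i\text{ is stuck}\mid\sF_{\tau_i})\le Cw^{\gamma/2}\le Cr^{\gamma/4}.
\]
Call the triple \emph{bad} if there are stuck indices $i_1<\dots<i_m\le G$ with $\tau_{i_{l+1}}\ge\tau_{i_l}+w^{1/2}$ for all $l<m$. When this spacing holds, whether $i_l$ is stuck is decided by time $\tau_{i_{l+1}}$. A union bound over the indices and successive conditioning show that the triple is bad with probability at most
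\[
(CGr^{\gamma/4})^m\le Cr^{m\gamma/8}\le Cr^8.
\]
So almost surely no grid triple is bad once $j$ is large.

Suppose that $I=[s,s']$ contains excursions $[z_l,z_l']$, $l=1,\dots,m$, below $a$ at location $x$, listed from left to right. Let $\delta>0$ be the smallest of their lengths. Take $j$ so large that no triple is bad, \eqref{E:round} holds, $r^{1/2}+r^2\le\frac12r^{1/3}$, and $r^2+2w+w^{1/2}<\delta$. Assume that $I$ is not a $j$-block for $(x,a)$, and consider the triple $(\bar x,\bar a,\bar s)$.

By \eqref{E:round}, every $\tau_i\le s'$ lies in $I$ and satisfies $|\fh_{\tau_i}(x)-a|\le r^{1/3}$. Since $I$ is not a block, $\tau_{G+1}>s'$. Also by \eqref{E:round}, each $\bar z_l\in[\bar s,s']$ satisfies $|\fh_{\bar z_l}(\bar x)-\bar a|\le\frac12r^{1/3}$. Therefore there is an index $i_l\le G$ with
\[
\tau_{i_l}\le\bar z_l<\tau_{i_l}+2w.
\]
For $t\in[2w,w^{1/2}]$ the time $\tau_{i_l}+t$ lies in $(z_l,z_l')$. Hence
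\[
\fh_{\tau_{i_l}+t}(\bar x)\le\bar a+r^{1/2}\le\fh_{\tau_{i_l}}(\bar x)+r^{1/3},
\]
and $i_l$ is stuck because $r\le w$. Finally, $\tau_{i_{l+1}}-\tau_{i_l}\ge\delta-2w-r^2\ge w^{1/2}$. So the triple is bad, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lower}]
Work on the almost sure event where Corollaries \ref{C:upper} and \ref{C:block-dim} and Proposition \ref{P:seed} hold for all $T\in\N$ and all rational $\ep\in(0,\gamma/20)$. Suppose that $\sZ(x,a)\cap I$ has at least $2m$ points. Since $\sZ(x,a)$ contains no interval, there is an excursion between any two of these points. So $I$ contains at least $2m-1$ excursions, and $m$ of them lie on the same side of $a$. By Proposition \ref{P:seed} and Corollary \ref{C:block-dim}, $\dim(\sZ(x,a)\cap I)\ge2/3-5\ep$. Let $\ep\downarrow0$.
\end{proof}

\subsection{Proofs of the main theorems}\label{S:proofs}
Every assertion of Theorems \ref{T:main} and \ref{T:dims} can be checked on the windows $[-T,T]\times[s,s+T]$ with rational $s>0$ and $T\in\N$. On such a window the assertions are unchanged when a constant is added to the height. By Proposition \ref{P:transfer}, it suffices to prove them for the Brownian initial condition.

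\begin{proof}[Proof of Theorem \ref{T:main}]
Part 1, with $N=2m-1$, follows from Corollary \ref{C:upper} and Theorem \ref{T:lower}. Part 2 and the claim about fixed $x$ are Theorem \ref{T:increase}. In the setting of part 3, the function $\fh_t(x)-a$ takes both signs on $I$. If it had only finitely many zeros there, it would change sign at one of them, and that zero would be a point of increase or decrease. So $\sZ(x,a)\cap I$ is infinite, and part 1 applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dims}]
For part 1, the upper bound follows from \eqref{E:holder}. For the lower bound, fix $\ep$ and take $j$ large. Choose at least $|I|/(2w_j)$ times in $I$ with gaps of at least $2w_j$. The heights at these times lie in a bounded set, which is covered by $O(r_j^{-1/3})$ intervals of length $r_j^{1/3}$. One of these intervals, say $U$, contains the heights at $cr_j^{1/3}/w_j\ge G_j+1$ of the times. Thus $I$ is a $j$-block for $(x,a)$ for every $a\in U$. By Corollary \ref{C:block-dim} and the slicing theorem, the graph has dimension at least $5/3-5\ep$.

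For part 2, the upper bound is in Corollary \ref{C:upper}. Write $f(t)=\fh_t(x)$ and $E=\{t\in I:f(t)\in F\}$. Let $u=0$ or $0<u<\dim F$, and let $\nu$ be a probability measure on $F$ with $\nu(U)\le C|U|^u$ for all intervals $U$. Suppose that $\dim E<d+\alpha u$ for some $d\in(0,2/3)$ and $\alpha\in(0,1/3)$. For each $k$, cover $E$ by closed intervals $U_{k,i}\subset I$ with $\sum_i|U_{k,i}|^{d+\alpha u}\le2^{-k}$. Since $f$ is $\alpha$-H\"older on $I$,
\[
\int\sum_i|U_{k,i}|^d\,\indic\{a\in f(U_{k,i})\}\,\nu(da)\le C2^{-k}.
\]
So for some $a\in F$ the integrand tends to $0$ as $k\to\infty$. Then $\dim(\sZ(x,a)\cap I)\le d$, which contradicts Theorem \ref{T:main}.3. Hence $\dim E\ge(2+\dim F)/3$.

For part 3, the upper bound is again in Corollary \ref{C:upper}. Let $I'_\pm$ be the set of $x\in I'$ such that $\pm(\fh_t(x)-a)>0$ for some $t\in I$. Both sets are nonempty and relatively open in $I'$. They cover $I'$, because no $\sZ(x,a)$ contains an interval. By connectedness they intersect, and their intersection has positive Lebesgue measure. Since $\dim\sE\le1/2$, Theorem \ref{T:main}.3 gives $\dim(\sZ(x,a)\cap I)=2/3$ for almost every $x$ in the intersection. The slicing theorem completes the proof.
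\end{proof}

\section{The proof of Proposition \ref{P:density}}\label{S:density}

We resample a single Gaussian coordinate of the Airy process. Fix $j\in\Z$. Let $\phi$ be the continuous function that equals $1$ on $[j,j+1]$, vanishes outside $(j-1,j+2)$, and is linear on the two remaining intervals. Define
\[
\xi=\tfrac12\big(\fA(j)+\fA(j+1)-\fA(j-1)-\fA(j+2)\big),\qquad\fA^\circ=\fA-\xi\phi,
\]
and let $\sG$ be the $\sigma$-algebra generated by $\fA^\circ$ and $\fA_2$. By Proposition \ref{P:airy}.1, $\xi$ is integrable and its law does not depend on $j$. Indeed, the parabola contributes the constant $2$ to $\xi$.

\begin{lemma}\label{L:resample}
There is a $\sG$-measurable variable $\xi_0\le\xi$ such that, given $\sG$, the law of $\xi$ is that of a standard normal variable conditioned to exceed $\xi_0$.
\end{lemma}

\begin{proof}
Let $W$ be a Brownian bridge of variance $2$ on $[j-1,j+2]$ with arbitrary endpoint values. The same linear functional of $W$ is $\xi_W=\frac12\int\phi'\,dW$. Since $\int\phi'=0$ and $\int(\phi')^2=2$, this variable is standard normal, and $\operatorname{Cov}(W(y),\xi_W)=\phi(y)$. Hence $\xi_W$ is independent of $W-\xi_W\phi$. Because $\phi\ge0$, the set of $z$ for which $\fA^\circ+z\phi>\fA_2$ on $[j-1,j+2]$ is a half-line that is unbounded above. Let $\xi_0$ be its infimum, and apply Proposition \ref{P:airy}.3.
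\end{proof}

\begin{proof}[Proof of Proposition \ref{P:density}.1]
We have $\max_{[j,j+1]}(h+\fA)=\xi+\max_{[j,j+1]}(h+\fA^\circ)$, and the last term is $\sG$-measurable. By the usual bound on the Mills ratio, a standard normal variable conditioned to exceed $\xi_0$ has density at most $1+\xi_0^+$. Since $\xi_0\le\xi$, the probability is at most $(1+\E\xi^+)|J|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:density}.2]
Rescale so that $t=1$. Since $(\ell/t)^{1/3}\le2^{1/3}$, it is enough to prove that $\P(\max(h+\fA)\in J)\ge c|J|$ whenever $h(0)=0$, $h(y)\le2K(1+|y|)$ for all $y$, and $J\subset[-3,3]$.

By stationarity, each of the variables $\max_y(\fA(y)\pm2Ky)$ has the law of $K^2+\max\fA$, which is unbounded below. By Proposition \ref{P:airy}.2, with positive probability both are at most $-3-2K$. Take $j=0$ in the construction above. We can then choose $M=M(K)>0$ so that the event
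\[
E=\big\{\fA(y)\le-3-2K(1+|y|)\text{ for all }y,\quad\fA(0)\ge3-M,\quad|\xi|\le M\big\}
\]
has positive probability. This event does not depend on $h$.

The function $\Phi(z)=\max(h+\fA^\circ+z\phi)$ is $\sG$-measurable, nondecreasing and $1$-Lipschitz, and $\Phi(\xi)=\max(h+\fA)$. Put $z_0=\max(\xi_0,-M)$, and define the $\sG$-measurable event
\[
E'=\{\Phi(z_0)\le-3,\ \Phi(2M)\ge3\}.
\]
On $E$ we have $z_0\le\xi$, so $\Phi(z_0)\le\Phi(\xi)\le-3$. Since $h(0)=0$ and $\phi(0)=1$, on $E$ we also have $\Phi(2M)\ge\Phi(\xi+M)\ge\fA(0)+M\ge3$. Thus $E\subset E'$.

On $E'$, the image of $[z_0,2M]$ under $\Phi$ contains $J$. As $\Phi$ is $1$-Lipschitz, the preimage of $J$ in $[z_0,2M]$ has Lebesgue measure at least $|J|$. By Lemma \ref{L:resample}, the conditional density of $\xi$ on $(z_0,2M]$ is at least $(2\pi)^{-1/2}e^{-2M^2}$. Therefore
\[
\P(\max(h+\fA)\in J)\ge(2\pi)^{-1/2}e^{-2M^2}\,\P(E)\,|J|.\qedhere
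\]
\end{proof}

\appendix
\section{Facts about Brownian motion}\label{A:bm}

\begin{proof}[Proof of Lemma \ref{L:tame}]
By scaling we may take $r=1$. For $l\in\Z$ let
\[
\zeta_l=2^{-l}\max_{\pm}\max_{4^{l-1}\le y\le4^l}|B(\pm y)-B(\pm4^{l-1})|.
\]
These variables are independent and identically distributed, with Gaussian tails. By telescoping, $|B(y)|\le\sum_{l:4^{l-1}<|y|}2^l\zeta_l$. The least $K$ for which $B$ is $K$-tame at scale $8^i$ is therefore
\[
K_i=\sup_y\frac{|B(y)|}{2^i(1+4^{-i}|y|)}\le\sum_{l\in\Z}\frac{2^{l-i}\zeta_l}{1+4^{l-1-i}}\le4\sum_{l\in\Z}2^{-|l-i|}\zeta_l.
\]
Thus $\sum_{i=1}^kK_i\le\sum_lv_l\zeta_l$, for weights $v_l\in[0,12]$ with total $12k$. By Jensen's inequality, $\E e^{v_l\zeta_l}\le(\E e^{12\zeta_0})^{v_l/12}$. Hence
\[
\P(K_i>K\text{ for all }1\le i\le k)\le\big(e^{-K}\,\E e^{12\zeta_0}\big)^k,
\]
and it remains to take $K$ large.
\end{proof}

We also record the form of Harris' inequality that was used in Section \ref{S:increase}.

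\begin{lemma}\label{L:harris}
Let $u$ and $v$ be bounded measurable functions on the space of continuous functions that vanish at $0$ and grow at most linearly. If $u$ is increasing and $v$ is decreasing for the pointwise order, then $\E[u(B)v(B)]\le\E u(B)\,\E v(B)$.
\end{lemma}

\begin{proof}
Let $\Pi_k$ be the piecewise linear interpolation of $B$ at the points of $2^{-k}\Z\cap[-k,k]$, extended to be constant on each side of $[-k,k]$. Then $B-\Pi_k$ is independent of $\Pi_k$. Moreover, $\Pi_k$ is a pointwise increasing function of finitely many independent variables, namely the increments of $B$ between consecutive points, read outward from the origin. So $\E[u(B)\mid\Pi_k]$ is increasing in these variables and $\E[v(B)\mid\Pi_k]$ is decreasing. Harris' inequality for product measures shows that they are nonpositively correlated. Let $k\to\infty$ and use martingale convergence.
\end{proof}

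\end{document}
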